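\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\sH{\mathsf H}
\def\cM{\mathcal M}
\def\lc{\lesssim}
\def\gc{\gtrsim}
\def\lx{\lessapprox}
\def\gx{\gtrapprox}
\def\eps{\varepsilon}
\def\vth{\vartheta}
\def\la{\lambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Maximal estimates below the restriction exponent]{Endpoint maximal estimates for the planar Schr\"odinger equation below the restriction exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two space dimensions we prove that the maximal function $\sup_{t\in[0,1]}|e^{it\Delta}f|$ satisfies the fixed time $L^p$-Sobolev bound of Fefferman--Stein and Miyachi, with endpoint regularity, for $p>114/41=2.780\ldots$. The bound fails for $p<30/11=2.727\ldots$. For $2\le p\le 42/17$ we determine the optimal regularity up to the endpoint. As a consequence, solutions with compactly supported H\"older data of order greater than $16/57$ converge almost everywhere to their data.
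\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $L^p$ bounds, $2\le p<\infty$, for the solution $u(\cdot,t)=e^{it\Delta}f$ of the Cauchy problem
$$
\left\lbrace\begin{array}{l} i\partial_tu+\Delta u=0\\ u(\,\cdot\,,0)=f\end{array}\right.
$$
on $\R^2$. At a fixed time the solution operator maps the Sobolev space $L^p_\beta$ to $L^p$ exactly when $\beta\ge2-4/p$ (\cite{fest}, \cite{mi}). Rogers and Seeger \cite{rose} showed that for $p>10/3$ the same regularity suffices for the maximal inequality
\begin{equation}\label{max}
\big\|\sup_{t\in I}|e^{it\Delta}f|\,\big\|_{L^p(\R^2)}\le C_{I,p,\beta}\|f\|_{L^p_\beta(\R^2)},
\end{equation}
where $I$ is a compact interval. They also showed that it does not suffice for $p<5/2$, and they left the critical exponent undetermined.

\begin{theorem}\label{main}
Let $p\in(114/41,\infty)$. Then \eqref{max} holds with $\beta=2-4/p$.
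\end{theorem}

Up to the endpoint, the range $p>3$ follows from the $L^2\to L^p$ maximal estimate of Du, Guth and Li \cite{dgl}. It also follows from the recent extension theorem \cite{oai2} and Sobolev embedding in $t$. Neither method can pass $p=3$. For $p<3$ the first would need an estimate which is ruled out by Bourgain's example \cite{bo}, and the second would need the extension operator to be bounded below the restriction exponent. Related problems are studied in \cite{lrs}, \cite{lin} and \cite{pst}, and in one dimension by Wu \cite{wu}, who uses two-ends Furstenberg estimates.

For smaller $p$ a different index is critical.

\begin{theorem}\label{small}
If \eqref{max} holds for $I=[0,1]$, then
$$\beta\ge\max\Big\{\frac16+\frac1p,\ 2-\frac4p\Big\}.$$
For $2\le p\le42/17$, \eqref{max} holds whenever $\beta>1/6+1/p$.
\end{theorem}

Thus the critical exponent lies in $[30/11,114/41]$. We expect it to equal $30/11$, but we do not prove this. For $42/17<p\le114/41$, interpolation gives \eqref{max} for $\beta>13/27+2/(9p)$, which exceeds the necessary index by at most $4/135$.

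Carleson's convergence problem \cite{ca} has the critical index $1/3$ in the spaces $H^s(\R^2)$, by \cite{bo} and \cite{dgl}. H\"older data need less.

\begin{corollary}\label{holder}
If $f\in C^s(\R^2)$ has compact support and $s>16/57$, then $e^{it\Delta}f\to f$ almost everywhere as $t\to0$.
\end{corollary}

The proofs rest on three geometric theorems, which are stated in \S\ref{inc}. They are the Furstenberg set estimate of Ren and Wang \cite{rw}, the two-ends hairbrush estimate of Wang and Wu \cite{ww}, and the Kakeya maximal estimate in $\R^3$, proved in the preprint \cite{oai1} after the work of Wang and Zahl \cite{wz}. We follow wave packets through all scales and count a two-parameter family of tubes. This framework comes from the work of Zhao and Zhao \cite{zz} on weighted $L^2$ estimates. The main new steps are Lemma \ref{path} and the argument which concludes \S\ref{proof}. Roughly, if the solution concentrates slowly at every scale, the two estimates for tubes in $\R^3$ suffice. If it concentrates rapidly at even one scale, we obtain a better bound at all larger scales.

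The necessary conditions are in \S\ref{nec}. In \S\ref{exp} we deduce the results above from a weighted extension estimate, which is proved in \S\ref{proof}.

\medskip{\it Notation.} We write $A\lc B$ if $A\le CB$ with $C$ independent of the functions and of the scale $R$. In \S\ref{inc} and \S\ref{proof} the scale tends to infinity along a sequence, subsequences are taken without comment, and $A\lx B$ means $A\le R^{o(1)}B$. Planes and lines in $\R^2\times\R$ on which $t$ is constant are called horizontal. We divide the set of directions of lines in $\R^2$ into twenty equal arcs, denoted by $\Gamma$.

\section{Necessary conditions}\label{nec}

The condition $\beta\ge2-4/p$ is necessary already at a fixed time. For the other condition we may assume $p\le4$. We use a product example of the kind in \cite{bo} and \cite{luro}, and start its periodic factor at a time when that factor is evenly spread.

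Let $R=N^6$ with $N$ a large integer. Let $\phi$ be a Schwartz function with $\phi(0)=1$ and $\widehat\phi\ge0$ supported in $[-c,c]$, where $c$ is small. Put
$$P(y,t)=\sum_{n=1}^N e^{i(ny/N-tn^2/N^2)}.$$
By Zygmund's inequality \cite{zy} the $L^4$ mean of $P$ over a period is $O(N^{1/2})$. Hence the same is true of $P(\cdot,-t_0)$ for some $t_0\in[0,2\pi N^2]$. With $v=1/(2N^2)$ let $f=f_1\otimes f_2$, where
$$f_1(x_1)=e^{ix_1}\phi(x_1/N^3),\qquad f_2(x_2)=e^{ivx_2}P(x_2,-t_0)\phi(x_2/R).$$
Then $\widehat f$ is supported where $1/2\le|\xi|\le2$, and $\|f\|_p\lc N^{1/2}R^{3/(2p)}$.

Let $0\le t,x_1,x_2\le R$. We have $|e^{it\partial^2}f_1(x_1)|\ge1/2$ if $|x_1-2t|\le100N^3$, and
$$|e^{it\partial^2}f_2(x_2)|=|P(x_2-2vt,t-t_0)|+O(cN).$$
At $t=t_0+2\pi N^2k$, $k\in\Z$, this is $\gc N$ if $x_2$ is within $1/10$ of $2vt_0+2\pi k+2\pi N\Z$. Every residue of $k$ modulo $N$ occurs with $x_1/2\le t\le x_1/2+2\pi N^3$. So $\sup_{0\le t\le R}|e^{it\Delta}f|\gc N$ on a set of measure $\gc R^2$, and
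$$\big\|\sup_{0\le t\le R}|e^{it\Delta}f|\,\big\|_p\gc R^{\frac1{12}+\frac1{2p}}\|f\|_p.$$
Rescaling to frequency $R^{1/2}$ gives $\beta\ge1/6+1/p$.

\section{Incidence estimates for tubes}\label{inc}

A {\it label} is a random variable, depending on $R$, which takes at most $R^{O(1)}$ values. Only values of positive probability are considered, and values of two labels are {\it compatible} if they occur together. A family of labels is {\it uniform} if for each finite tuple $Y$ from the family there is a number $\sH(Y)$ such that all values of $Y$ have probability $R^{-\sH(Y)+o(1)}$.

Put $\sH(Y|Z)=\sH(Y,Z)-\sH(Z)$. Each value of $Z$ is then compatible with $R^{\sH(Y|Z)+o(1)}$ values of $Y$. Since $\sH$ is a limit of normalized entropies, it satisfies the Shannon inequalities. We say that $Z$ {\it determines} $Y$ if each value of $Z$ is compatible with $\lx1$ values of $Y$, and that labels are {\it independent} if $\sH$ is additive on them.

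\begin{lemma}\label{unif}
Any countable family of labels becomes uniform after conditioning on an event of probability $\gx1$. This does not change $\sH$ on tuples which were already uniform.
\end{lemma}

\begin{proof}
Consider $k$ tuples $Y_i$. By pigeonholing there are numbers $p_i$ and an event $G$, of probability $\gamma\gc_k(\log R)^{-k}$, on which the value of each $Y_i$ has probability in $[p_i,2p_i]$. Repeatedly delete from $G$ any nonempty set $G\cap\{Y_i=y\}$ of probability less than $\gamma p_i/(2k)$. This removes probability at most $\gamma/2$. Condition on what remains, and let $k\to\infty$ slowly. The last assertion holds because supports only shrink and probabilities grow by at most $R^{o(1)}$.
\end{proof}

We apply the lemma tacitly whenever new labels appear. If $U$ is a bounded random point, direction or line, the label $U_r$ records $U$ to precision $R^{-r}$. Here $r\in[0,1]$ is rational. In this language \cite[Theorem 4.1]{rw} reads as follows.

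\begin{theorem}[Ren--Wang]\label{RW}
Let $U$ be a bounded random point in $\R^2$, let $\omega$ be a random direction, and let $\Lambda$ be the line through $U$ with direction $\omega$. Suppose that $\sH(U_r)\ge\alpha r$ and $\sH(\omega_r|U_1)\ge\tau r$ for all $r$, where $0<\alpha\le2$ and $0<\tau\le1$. Then
$$\sH(\Lambda_1)-\sH(\omega_1|U_1)\ge\min\{\alpha,(\alpha+\tau)/2,1\}.$$
\end{theorem}

\begin{theorem}[\cite{oai1}, {\cite[\S3]{ww}}]\label{tubes}
Let $T$ range over unit $\delta$-tubes in a bounded part of $\R^3$ with $\delta$-separated directions. Let $Y(T)\subset T$ be unions of $\delta$-cubes with $|Y(T)|\ge\la|T|$. Then for $\eps>0$
$$\big|\textstyle\bigcup Y(T)\big|\gc_\eps\delta^{\eps}\la^2\sum|Y(T)|.$$
Suppose also that $0<\eps_2<\eps_1$ and that each segment of $T$ of length $\delta^{\eps_1}$ contains at most a fraction $\delta^{\eps_2}$ of $Y(T)$. Then
$$\big|\textstyle\bigcup Y(T)\big|\gc_{\eps,\eps_1,\eps_2}\delta^{\eps+O(\eps_1)}\delta^{1/2}\la^{3/4}\sum|Y(T)|.$$
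\end{theorem}

The next proposition is a variant of the two projection estimates in \cite{zz}. Its proof includes a simple case of the continuum Beck theorem of \cite{osw}.

\begin{proposition}\label{local}
Let $Y=(y,t)\in\R^2\times\R$ and $\xi\in\R^2$ be bounded random points, and let $U=y-t\xi$. Suppose that $Y_1$ and $\xi_1$ are independent and that, for all $r$,
$$\sH(Y_r)=(\rho+\sigma)r,\quad\sH(\xi_r)=\nu r,\quad\sH(U_r|\xi_r)=\rho r,\quad\sH(t_r|U_1,\xi_1)=\sigma r,$$
where $\sigma>0$.

{\rm(i)} We have $\nu\le\rho$.

{\rm(ii)} If $\nu+\sigma>1$, then $\rho\ge1$.

{\rm(iii)} If $\nu+\sigma>1$ and $\rho<1+\sigma$, then $\nu\le1$, and there is an arc $\Gamma$ with the following properties.
\begin{itemize}
\item[(a)] For every $\eps>0$ there are $r>0$ and a strip of width $R^{-r}$, with direction in $\Gamma$, which contains $\xi$ with probability $\gx R^{-\eps r}$.
\item[(b)] Some line with direction in $\Gamma$ meets $\gx R^\sigma$ values of $U_1$ which are compatible with a single value of $\xi_1$.
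\end{itemize}
\end{proposition}

\begin{proof}
We omit the subscript $1$.

(i) Let $Y'=(y',t')$ be a conditionally independent copy of $Y$ given $(U,\xi)$. Since $\sigma>0$, we may condition on $|t-t'|\gx1$. Then $(Y,Y')$ determines $\xi$, so
$$\nu+\rho+2\sigma=\sH(Y,Y',\xi)\le2(\rho+\sigma).$$

(ii) Suppose $\rho<1$, so that $0<\nu<1$ and $\rho+\sigma<2$. Let $P$ be the projection of $\R^3$ onto a random plane, and let $\omega$ be the direction of $P(\xi,1)$. Two points at distance $d$ have images within $\delta$ of each other with probability $O(\delta^2/d^2)$. For two directions at angle $d$ the corresponding probability is $O(\delta/d)$. We can therefore fix $P$ so that two independent samples of $(PY)_r$ agree with probability $\lx R^{-(\rho+\sigma)r}$, and two of $\omega_r$ agree with probability $\lx R^{-\nu r}$. We can also arrange that $|P(\xi,1)|\gc1$ with probability at least $1/2$, and we condition on this event. Then $\sH((PY)_r)=(\rho+\sigma)r$ and $\sH(\omega_r|PY)=\nu r$. The line through $PY$ with direction $\omega$ is determined by $(U,\xi)$, so Theorem \ref{RW} gives
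$$\rho\ge\min\{\rho+\sigma,(\rho+\sigma+\nu)/2,1\}.$$
Hence $\rho\ge\sigma+\nu>1$, a contradiction.

(iii) Let $\xi'$ be a conditionally independent copy of $\xi$ given $Y$. Then $Y,\xi,\xi'$ are independent. As $\nu>0$, we may assume that $|\xi-\xi'|\gx1$ and that the direction $\omega$ of $\xi'-\xi$ lies in a fixed arc $\Gamma$. Put $U'=y-t\xi'$. Given $(\xi,\xi')$, each of $U,U'$ has exponent $\rho$, and together they determine $Y$. Thus $\sH(U|U',\xi,\xi')=\sigma$. Since $U=U'+t(\xi'-\xi)$, this proves (b).

Let $\tau(r)=\sH(\omega_r|\xi)$ and $\tau'(r)=\sH(\omega_r|\xi')$, and let $\tau_*$ be the infimum of $\min\{\tau(r),\tau'(r)\}/r$ over $r>0$. If $\tau_*=0$, then (a) holds. This also forces $\nu\le1$, since a strip of width $R^{-r}$ has probability $\lx R^{(1-\nu)r}$.

It remains to exclude $\tau_*>0$. Let $\Lambda$ be the line through $\xi$ and $\xi'$. By independence $\sH(\Lambda_r)\le\tau(r)+\tau'(r)$. Theorem \ref{RW}, with $R^r$ in place of $R$, then gives $\tau'(r)\ge r\min\{\nu,(\nu+\tau_*)/2,1\}$, and likewise for $\tau(r)$. Hence $\tau_*\ge\min\{\nu,1\}$.

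Now let $\Lambda'$ be the line through $U$ with direction $\omega$. Given $(\xi,\xi')$ it is determined by $U$ and also by $U'$. By independence and submodularity,
$$\sH(\Lambda'|\xi,\omega)=\sH(\Lambda'|\xi,\xi')\le2\rho-(\rho+\sigma).$$
Independence also gives $\sH(U_r|\xi)=\rho r$ and $\sH(\omega_r|U,\xi)=\tau(r)$. Applying Theorem \ref{RW} with the value of $\xi$ fixed, we obtain $\rho-\sigma\ge\min\{\rho,(\rho+\tau_*)/2,1\}$. So $\rho\ge\min\{2\sigma+\tau_*,1+\sigma\}=1+\sigma$, contrary to the hypothesis.
\end{proof}

\section{Estimates for $\exp(it\Delta)$}\label{exp}

Define
$$Eg(x,t)=\int_{[0,1)^2}e^{i(\langle x,\xi\rangle-t|\xi|^2/2)}g(\xi)\,d\xi.$$
Call a finite set $X\subset\R^3$ {\it thin} if every ball of radius $r\ge1$ contains at most $C_0r^2$ of its points. Constants may depend on $C_0$.

\begin{theorem}\label{ext}
Let $X$ be a thin subset of a ball of radius $R\ge2$, and let $\eps>0$. Then
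\begin{equation}\label{extest}
\sum_{z\in X}|Eg(z)|^p\lc_\eps R^{\gamma+\eps}\|g\|_p^p
\end{equation}
for $(p,\gamma)=(114/41,0)$ and for $(p,\gamma)=(42/17,4/17)$.
\end{theorem}

We prove this in \S\ref{proof}, and first derive its consequences. Put $p_0=114/41$.

\begin{corollary}\label{noloss}
If $p>p_0$, then $\|Eg\|_{\ell^p(X)}\lc\|g\|_p$ for every thin set $X$.
\end{corollary}

\begin{proof}
We follow Tao \cite{tao}. Call $k$ balls $B_i$ of radius $r$ sparse if their centers are $(kr)^{10}$-separated. Let $\phi_i$ be Schwartz functions adapted to $B_i$, with $|\phi_i|\ge1$ on $B_i$ and Fourier support in $B(0,1/r)$. Let $G_i$ be the Fourier transform of $\phi_iEg$. Then
$$\Big(\sum_i\|G_i\|_q^q\Big)^{1/q}\lc r^{1-1/q}\|g\|_q,\qquad2\le q\le\infty.$$
This is immediate for $q=\infty$. For $q=2$ use $TT^*$, with Plancherel's theorem for the diagonal terms and the decay $O(|z|^{-1})$ of the extension of a smooth function for the others.

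Slice the support of $G_i$ into translates of the paraboloid. By \eqref{extest} and H\"older's inequality,
$$\sum_i\sum_{z\in X\cap B_i}|Eg(z)|^{p_0}\lc r^{\eps+1-p_0}\sum_i\|G_i\|_{p_0}^{p_0}\lc r^\eps\|g\|_{p_0}^{p_0}.$$
By \cite[Lemma 3.3]{tao}, for any $N$ a set of $n$ points is covered by $O(Nn^{1/N})$ sparse families of radius $O(n^{C^N})$. So if $\|g\|_{p_0}=1$ and $|Eg|>\la$ at $n$ points of $X$, then $n\la^{p_0}\lc n^{1/N+\eps C^N}$. Thus $n\lc\la^{-q}$ for every $q>p_0$. Since $|Eg|\le1$, the assertion follows.
\end{proof}

Fix $\chi\in C_0^\infty(\R^2)$, and let $\cM_p(R)$ be the norm on $L^p$ of the operator $f\mapsto\sup_{0\le t\le R}|e^{it\Delta}\chi(D)f|$.

\begin{corollary}\label{freq}
For $R\ge1$ we have $\cM_p(R)\lc R^{1-2/p}$ if $p>p_0$, and $\cM_p(R)\lc_\eps R^{1/12+1/(2p)+\eps}$ if $2\le p\le42/17$.
\end{corollary}

\begin{proof}
The times $t\le1$ are trivial, so consider $T\le t\le2T$ with $T\ge1$. The kernels of $\chi(D)$ and $e^{it\Delta}\chi(D)$ are $O(|x|^{-100})$ for $|x|\ge CT$. It therefore suffices to estimate $e^{it\Delta}f(x)$ for $f$ supported in $[0,T)^2$ and $|x|\lc T$. With $g(\xi)=f(T\xi)$, the formula for the fundamental solution gives
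$$|e^{it\Delta}f(x)|=\frac{T^2}{4\pi t}\Big|Eg\Big(-\frac{Tx}{2t},-\frac{T^2}{2t}\Big)\Big|.$$
Above each lattice unit square choose a point $(x,t)$ where this is largest. The change of variables is uniformly bi-Lipschitz, so the images of these points form a thin set. Thus \eqref{extest} yields the bound $T^{1-2/p+\gamma/p+\eps}$, and Corollary \ref{noloss} yields $T^{1-2/p}$. Sum over dyadic $T\le R$. For the second assertion, interpolate between $p=42/17$ and $p=2$, where \eqref{extest} holds with $\gamma=2/3$ by \cite[Theorem 2.3]{dz}.
\end{proof}

By scaling and conjugation we may take $I=[0,1]$. Let $P_k$ denote the Littlewood--Paley projections. Corollary \ref{freq} with $R=2^{2k}$ completes the proof of Theorem \ref{small}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p_0<r<p$, and let
$$F_k=2^{-k(2-4/p)}\sup_{t\in I}|e^{it\Delta}P_kf_k|.$$
The kernel of $e^{it\Delta}P_k$ decays rapidly for $|x|\ge C2^k$. Apply Corollary \ref{freq} in $L^r$, and then H\"older's inequality on squares of side $2^k$. Summing over lattice unit squares $Q$, we get
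$$\sum_Q\big(2^{2k(1/r-1/p)}\|F_k\|_{L^r(Q)}\big)^p\lc\|f_k\|_p^p.$$
The function $F_k$ is dominated by its convolution with a rapidly decaying approximate identity at scale $2^{-k}$. So Corollary \ref{freq} in $L^p$ gives
$$\sum_Q\big(2^{-2k/p}\|F_k\|_{L^\infty(Q)}\big)^p\lc\|F_k\|_p^p\lc\|f_k\|_p^p.$$
On each $Q$ use the $J$-method for $L^p=(L^r,L^\infty)_{1-r/p,p}$, with parameters $2^{-2k/r}$. This gives $\|\sum F_k\|_p^p\lc\sum\|f_k\|_p^p$. Hence \eqref{max} holds with the norm of the Besov space $B^p_{\beta,p}$, which contains $L^p_\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holder}]
Choose $p>p_0$ with $1-2/p<s$. On a fixed ball, integration by parts gives $e^{it\Delta}P_kf=O(2^{-k})$ for $|t|\ge C2^{-k}$. By Corollary \ref{freq}, the supremum over $|t|\le C2^{-k}$ has $L^p$ norm $O(2^{k(1-2/p-s)})$. So for almost every $x$ the series $\sum e^{it\Delta}P_kf(x)$ converges uniformly in $t$.
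\end{proof}

\section{Proof of Theorem \ref{ext}}\label{proof}

By dyadic pigeonholing it suffices to prove $A_0^p\,\#X\lx R^\gamma|F|$ when $|g|\le\mathbf 1_F$, $X\subset[0,R)^3$, and $|Eg|\ge A_0$ on $X$. Since $A_0\le|F|\le1$, we may assume $A_0\ge R^{-10}$. Fix $\vth\in(0,1/4)$ and put $\psi=\lim\log_RA_0^2-2\vth$. We shall find $S\ge0$ such that
\begin{equation}\label{goal}
R^\psi\,\#X\lx R^S|F|,\qquad\psi\le-\tfrac{41}{16}S,\qquad\psi\le1-\tfrac{17}4S.
\end{equation}
Then $(p/2-1)\psi+S\le\gamma$ for both pairs $(p,\gamma)$. So $A_0^p\,\#X\lx R^{\gamma+p\vth}|F|$, and the theorem follows because $\vth$ is arbitrary.

\subsection*{{\it Paths of wave packets}}

After increasing $R$ by a factor $R^{o(1)}$, we have $R=K^{2J}$, where $K$ is a power of $2$ and the integer $J$ is comparable to $\sqrt{\log R}$. Then $K\lx1$, $(\log R)^{O(J)}\lx1$, and $K^\vth$ exceeds every power of $\log R$.

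A {\it cell} is given by a dyadic square $\theta\subset[0,1)^2$ with center $\xi_\theta$, called its cap, a dyadic interval $I$, and a dyadic square $Q$ of side $|I|\operatorname{side}(\theta)$. We picture it as the tube
$$\{(x,t):t\in I,\ x-t\xi_\theta\in Q\}.$$
It has {\it level} $j$ if $\theta$ has side $K^{-j}$ and $Q$ has side $K^j$. Let $d_T$ be the distance to the cell $T$ in the coordinates in which $T$ is a unit cube. Put
$$W_T=(1+d_T)^{-100},\qquad g_\theta=g\mathbf 1_\theta,\qquad A(T)=\sup|Eg_\theta|W_T.$$
In these coordinates $Eg_\theta$ has bounded Fourier support after a modulation. For any function $v$ with such Fourier support,
\begin{equation}\label{bern}
\sup|v|^2W_T^2\lc\int|v|^2W_T.
\end{equation}
With Plancherel's theorem this gives
\begin{equation}\label{planch}
\sum_TK^{2j}A(T)^2\lc|F\cap\theta|,
\end{equation}
where $T$ ranges over the cells of level $j$ with given $\theta$ and $I$.

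A cell $T$ of level $j<J$ lies in a unique cell $B$ with the same cap and $K$ times its dimensions. For each of the $K^2$ dyadic squares $\tau\subset\theta$ of side $K^{-j-1}$, let $B_\tau$ be the cell of level $j+1$ with cap $\tau$ which contains the center of $B$. Then $W_T\le W_B\lc W_{B_\tau}$.

Discard the $\tau$ with $A(B_\tau)\le R^{-100}$, and group the others by the dyadic size of $A(B_\tau)$. If some line meets more than a fraction $K^{-\vth}$ of the squares remaining in a group, remove those squares. They form a {\it narrow} class, whose direction is that of the line. Repeat this as long as possible; the squares left over form a {\it broad} class. In this way $B$ receives $O(K^\vth\log^2R)$ classes $\Omega$. Write $g_\Omega=\sum_{\tau\in\Omega}g_\tau$.

\begin{lemma}\label{step}
Let $\Omega$ be a class for $B$ with $\#\Omega\le K^\nu$ and $A(B_\tau)\le A$ for $\tau\in\Omega$, and let $c\ge0$. Consider the cells $T\subset B$ of level $j$ with
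$$\sup|Eg_\Omega|W_T\gc K^{(\nu+c)/2}A.$$
A horizontal plane meets $O(K^{2-c})$ of them. If $\Omega$ is narrow, a horizontal line at an angle at most $\pi/4$ to its direction meets $O(K^{1-c})$ of them.
\end{lemma}

\begin{proof}
Rescale so that the cells $T$ are unit cubes. Outside $3B$ we have $|Eg_\Omega|W_T\lc K^{-98}A$. So we may replace $Eg_\Omega$ by $v=\phi Eg_\Omega$, where $\phi$ is a Schwartz function adapted to $B$ with $|\phi|\ge1$ on $3B$ and Fourier support in $B(0,1/K)$. The functions $\phi Eg_\tau$ have boundedly overlapping frequency supports on each horizontal plane. In the narrow case the same holds on each line of the stated kind. Thus the integral of $|v|^2$ is $O(K^{2+\nu}A^2)$ over a plane and $O(K^{1+\nu}A^2)$ over such a line. Now sum \eqref{bern} over $T$.
\end{proof}

We construct a random path $T_0,\dots,T_J$. Choose $T_0$ uniformly among the cells of level $0$ which meet $X$. Given $T_j\subset B$, fix a class $\Omega_j$ for $B$ with
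$$\sup|Eg_{\Omega_j}|W_{T_j}\ge K^{-2\vth}A(T_j),$$
choose $\tau$ uniformly in $\Omega_j$, and let $T_{j+1}=B_\tau$. Such a class exists, since $A(T_j)\ge K^{-3j}A_0\ge R^{-12}$ by induction.

Condition on an event of probability $\gx1$ on which the following data are constant for every $j<J$: the dyadic sizes $A_{j+1}$ of $A(T_{j+1})$ and $K^{\nu_j}$ of $\#\Omega_j$, whether $\Omega_j$ is narrow, and if so the arc containing its direction. Let $c_j$ be the least nonnegative number with
$$K^{-4\vth}A_j^2\le K^{\nu_j+c_j}A_{j+1}^2.$$
The triangle inequality gives $c_j\le\nu_j+o(1)$. Put $\kappa_{\Gamma,j}=0$ if $\Omega_j$ is narrow and its arc is equal or adjacent to $\Gamma$, and $\kappa_{\Gamma,j}=\nu_j$ otherwise. As step functions of $j/(2J)\in[0,1/2]$, these sequences have weak limits $\nu_*,c_*,\kappa_\Gamma$, with $0\le c_*\le\nu_*\le2$. Thus
\begin{equation}\label{amp}
A(T_j)^2\gx R^{\psi-V_*(w)}\ \text{ for }j=\lfloor2Jw\rfloor,\qquad V_*(w):=\int_0^w(c_*+\nu_*).
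\end{equation}

Let $(x,t)$ be the center of $T_0$ and $\xi$ the center of the cap of $T_J$. For $0\le b\le1/2$, let $\theta(b)$ be the dyadic square of side about $R^{-b}$ which contains $\xi$. Let $I(\ell)$ be the dyadic interval of length about $R^\ell$ which contains $t$. For $w\ge b$, let $T(w,b)$ be the cell of width about $R^w$ with cap $\theta(b)$ which contains $(x,t)$. Its length is about $R^{w+b}$.

Make these labels uniform for rational parameters. Their exponents are Lipschitz in the parameters, so they extend to real parameters, any countably many of which can be included in the uniform family. Put $N(w,b)=\sH(T(w,b))$. We use three elementary facts:
\begin{itemize}
\item $T(w,b)$ determines $T(w',b')$ if $b'\le b$ and $w'+b'\ge w+b$;
\item for $b\le b'\le w$, the pairs $(T(w,b),\theta(b'))$ and $(T(w,b'),I(w+b))$ determine each other;
\item $T(w,w)$ and $T_{\lfloor2Jw\rfloor}$ determine each other.
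\end{itemize}

The construction has the following two consequences, both of which survive further conditioning.

\smallskip
{\it Directions.} Let $b<b'$. Suppose that a square of side $R^{-b'}$, or a strip of width $R^{-b'}$ with direction in $\Gamma$, is chosen as a function of $T_0$ and $\theta(b)$. Then it contains $\xi$ with probability
\begin{equation}\label{dirs}
\lx R^{-\int_b^{b'}\nu_*},\quad\text{respectively}\quad\lx R^{-\frac\vth2\int_b^{b'}\kappa_\Gamma}.
\end{equation}
Indeed, at each intermediate step the randomly chosen square $\tau$ meets it with probability $O(K^{-\nu_j})$, respectively $O(K^{-\vth\kappa_{\Gamma,j}/2})$.

\smallskip
{\it Positions.} Let $w<w'\le1/2$, and fix a value of $T(w',w')$. The number of compatible values of $T(w,w)$ which meet a given horizontal plane, or a given horizontal line with direction in $\Gamma$, is
\begin{equation}\label{pos}
\lx R^{\int_w^{w'}(2-c_*)},\quad\text{respectively}\quad\lx R^{\int_w^{w'}(1-c_*+\kappa_\Gamma)}.
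\end{equation}
Indeed, $T_{j+1}$ and the plane leave $O(1)$ choices for $B$, and $\Omega_j$ must be the class containing the cap of $T_{j+1}$. So there are $O(K^{2-c_j})$, respectively $O(K^{1-c_j+\kappa_{\Gamma,j}})$, choices for $T_j$. Whenever these bounds are not trivial they follow from Lemma \ref{step}.

\subsection*{{\it Branching exponents}}

For $0\le w\le1/2$ define
$$s_*(2w)=N(0,0)-N(w,w)+V_*(w)-2w.$$
Let $S$ be the maximum of $s_*$ on $[0,1]$. Since $S\ge s_*(1)$, the first inequality in \eqref{goal} follows from \eqref{planch} and \eqref{amp}. If $S=0$, the other two hold because $\psi\le0$. So assume $S>0$. Let $L$ be the first point where $s_*$ equals $S$, and put $h=L/2$.

For $w<h$ expand $\sH(T(w,w),\theta(h))$ in two ways. By \eqref{dirs} and \eqref{pos},
$$N(w,w)+\int_w^h\nu_*\le N(h,h)+\sH\big(I(2w)|T(h,h)\big)+\int_w^h(2-c_*).$$
This is a two-ends property:
\begin{equation}\label{ends}
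\sH\big(I(\ell)|T(h,h)\big)\ge S-s_*(\ell)>0,\qquad\ell<L.
\end{equation}

We next define the rate at which directions branch. For rational $u,q$ let $f_{u,q}(b)=\sH(\theta(b)|T(u,q))$. For almost every $b$ all these Lipschitz functions are differentiable at $b$, and for $w\ge b$ we set
$$\nu(w,b)=\inf\{f'_{u,q}(b):q<b,\ u+q>w+b\}.$$
This is nondecreasing and right continuous in $w$, and $\nu_*(b)\le\nu(w,b)\le2$ by \eqref{dirs}. Suppose that $w>b$, that $b'<b''$, and that $w',b',b''$ are within $O(\eta)$ of $w,b,b$. Then, as $\eta\to0$,
\begin{equation}\label{squeeze}
\nu(w-,b)(b''-b')-o(\eta)\le\sH\big(\theta(b'')|T(w',b')\big)\le\nu(w,b)(b''-b')+o(\eta).
\end{equation}
The upper bound holds because $T(w',b')$ determines $(T(u,q),\theta(b'))$ for $u,q$ as in the definition. The lower bound holds because this pair determines $T(w',b')$ when $u<w$ and $q<b$.

For a partition $b=b_0<\dots<b_m=b'\le w$, a {\it chain in column $w$} is a sequence of values of $T(w,b_0),\dots,T(w,b_m)$ in which consecutive terms are compatible. Its first cell lies in a bounded dilate of its last. The number of chains with a given first cell is $R^{\Sigma+o(1)}$, where $\Sigma=\sum\sH(\theta(b_{k+1})|T(w,b_k))$. By \eqref{squeeze} and Fatou's lemma, as the mesh tends to zero,
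\begin{equation}\label{chains}
\int_b^{b'}\nu(w-,\cdot)\le\liminf\Sigma\le\limsup\Sigma\le\int_b^{b'}\nu(w,\cdot).
\end{equation}
The chain rule gives $\sH(\theta(b')|T(w,b))\le\Sigma$, so this exponent is also at most the last integral.

From now on we work in the triangle
$$\mathcal T=\{(w,b):0\le b\le w,\ w+b\le L\},$$
whose side $w+b=L$ we call the {\it top}. Define two functions $V$ and $s$ on $\mathcal T$, related by
$$s(w,b)=N(0,0)-N(w,b)+V(w,b)-2w,$$
by requiring that $V(w,w)=V_*(w)$ for $w\le h$, that $s=S$ on the top, and that
$$V(w,b')-V(w,b)=\int_b^{b'}\nu(w,\cdot).$$
Informally, $R^{\psi-V(w,b)}$ is the density on $T(w,b)$ of the wave packets which contribute to $X$. Since $X$ is thin, $N(0,0)-N(w,0)\le2w$, which means that
\begin{equation}\label{thin}
s(w,0)\le V(w,0).
\end{equation}

The function $V(\cdot,b)$ is a Lipschitz function minus a nondecreasing right continuous function. Let $c(w,b)$ be its derivative, which exists for almost every $w$. For $w<w'$,
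\begin{equation}\label{incr}
V(w',b)-V(w,b)\le\int_w^{w'}c(\cdot,b),
\end{equation}
and the left side is nondecreasing in $b$. In particular $c$ is nondecreasing in $b$. For $w'\le h$ the left side is at most $\int_w^{w'}c_*$, because $\nu\ge\nu_*$. Hence
\begin{equation}\label{cnu}
c(w,b)\le c_*(w)\le\nu_*(w)\le\nu(w,w)\quad\text{for almost every }w\in(b,h).
\end{equation}

\begin{lemma}\label{count}
Let $(w,b),(w',b)\in\mathcal T$, where $w<w'\le h$ or $h<w<w'$. Put
$$e=2(w'-w)-V(w',b)+V(w-,b).$$
Fix a value of $T(w',b)$. A horizontal plane meets $\lx R^e$ of the compatible values of $T(w,b)$. If $w'\le h$, a horizontal line with direction in $\Gamma$ meets $\lx R^{e-\int_w^{w'}(1-\kappa_\Gamma)}$ of them.
\end{lemma}

\begin{proof}
Enlarging the cells of a chain in column $w$ produces a chain in column $w'$. Suppose first that $w'\le h$. Count the chains in column $w$ from $b$ to $w$ which start at one of the values in question, each followed by a compatible value of $T(w',w')$. By \eqref{dirs} there are $\gx R^{\int_w^{w'}\nu_*}$ choices for this last step. The enlarged chain runs from the fixed cell to $T(w',w')$. Given the enlarged chain, \eqref{pos} bounds the number of choices of $T(w,w)$, and this cell and the plane determine the original chain. By \eqref{chains}, the exponent of the number of starting values is at most
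$$\int_b^{w'}\nu(w',\cdot)-\int_b^w\nu(w-,\cdot)-\int_w^{w'}\nu_*+\int_w^{w'}(2-c_*)=e.$$
The second bound in \eqref{pos} gives the assertion about lines.

If $w>h$, count the chains in column $w$ from $b$ to $L-w$, and enlarge the part from $b$ to $L-w'$. Given the enlarged chain, there are $\lx R^{N(w,L-w)-N(w',L-w')}$ choices for the last cell. This cell and the plane determine the chain. Since $s$ is constant on the top, we again obtain the exponent $e$.
\end{proof}

\subsection*{{\it Local inequalities}}

Call an interior point $(w,b)$ of $\mathcal T$ {\it regular} if $w\ne h$, $N$ is differentiable there, $\nu(\cdot,b)$ is defined and continuous at $w$, and $b$ (and $w$, if $w<h$) is a Lebesgue point of every $\kappa_\Gamma$. Almost every point is regular. At such a point put
$$\sigma=\nu-\partial_bN,\qquad\rho=-\partial_wN-\sigma.$$
With $w',b',b''$ as in \eqref{squeeze}, the second elementary fact gives
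\begin{equation}\label{sigma}
\sH\big(I(w'+b')|T(w',b'')\big)=\sigma(b''-b')+o(\eta).
\end{equation}
So $0\le\sigma\le1$. Moreover $\sigma(w,\ell-w)$ is nondecreasing in $w$ at regular points, since a narrower cell determines a wider one of the same length.

\begin{lemma}\label{pairs}
Let $(w,b)$ be regular, let $b_0\le b$, and suppose that $c=c(w,b_0)$ exists. Then $0\le\rho\le2-c$. If $\sigma>0$, then
\begin{equation}\label{three}
c+\nu\le2,\qquad c>1\implies\nu\le1-\sigma,\qquad\nu>1\implies c\le1-\sigma.
\end{equation}
If in addition $w<h$ and $\min\{c,\nu\}>1-\sigma$, then for some arc $\Gamma$
\begin{equation}\label{arc}
\kappa_\Gamma(b)=0,\qquad c\le1-\sigma+\kappa_\Gamma(w).
\end{equation}
\end{lemma}

\begin{proof}
Condition on a value of $T(w+\eta,b)$. Rescale this cell to the unit cube and its cap to the unit square, and let $Y,\xi$ be the rescaled point and direction. Use $R^\eta$ as the large parameter, and let $\eta\to0$ slowly. The labels $Y_r$, $\xi_r$ and $(U_r,\xi_r)$ of Proposition \ref{local} correspond to
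$$T(w+\eta-r\eta,b),\qquad\theta(b+r\eta),\qquad T(w+\eta-r\eta,b+r\eta).$$
The differentiability of $N$, with \eqref{squeeze} and \eqref{sigma}, gives the four identities assumed in the proposition; in particular $\rho\ge0$. It also gives $\sH(\xi_1|Y_1)=\nu$, which is the required independence.

Apply \eqref{dirs} to the most probable strip for each value of $T(w+\eta,b)$. This shows that the value can be chosen so that, for all $r$ and $\Gamma$, every rescaled strip of width $R^{-r\eta}$ with direction in $\Gamma$ has probability at most $R^{-\vth\kappa_\Gamma(b)r\eta/2+o(\eta)}$.

Given $\xi_1$, the values of $U_1$ are counted by Lemma \ref{count} at the points $(w,b+\eta)$ and $(w+\eta,b+\eta)$. By the monotonicity in \eqref{incr}, we have $e\le(2-c)\eta+o(\eta)$ there. Hence $\rho\le2-c$, and \eqref{three} follows from the three parts of the proposition. Under the last hypothesis part (iii) applies. Its property (a) gives $\kappa_\Gamma(b)=0$, and (b) gives $\sigma\le1-c+\kappa_\Gamma(w)$.
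\end{proof}

For $0\le v<L$ and almost every $\ell\in(v,L)$, let $Z_v(\ell)$ be the limit of $1-\sigma(w,\ell-w)$ as $w$ decreases to $\max\{v,\ell/2\}$ through regular points. Then
$$1-\sigma(w,b)\le Z_v(w+b)\quad\text{for almost every $(w,b)$ with }w>v.$$
The function $Z_v$ is nonincreasing in $v$, and $Z_v(\ell)=Z_0(\ell)$ for $\ell\ge2v$. We claim that for $(v,q),(w,b)\in\mathcal T$ with $w\ge v$ and $w+b\ge v+q$,
\begin{equation}\label{time}
s(w,b)-s(v,q)\le\int_{v+q}^{w+b}(1-Z_v).
\end{equation}
Indeed, $\partial_bs=\sigma$ and $\partial_ws\le\rho+\sigma+c-2\le\sigma$ in the sense of distributions. Join the two points by going up the column $v$, then along the diagonal if it is reached, and finally along a line parallel to the top, on which $s$ does not increase. Integrate over small translates of these segments to the right. Right continuity of $s$ and dominated convergence give \eqref{time} when $w+b<L$. On the top we use the continuity of $s$ along columns and the diagonal, and the fact that $s=S$ there.

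Let $O_v$ be the largest relatively open subset of $(v,L]$ on which $Z_v=1$ almost everywhere. By \eqref{time} and the choice of $L$,
\begin{equation}\label{holes}
L\notin O_v,\qquad\int_0^LZ_0\le L-S.
\end{equation}

\begin{lemma}\label{slow}
For almost every $u\in(0,h)$ with $c(u,0)\le1$ we have $c(u,0)\le Z_0(2u)$.
\end{lemma}

\begin{proof}
Let $u$ be a point of approximate continuity of $c(\cdot,0)$, $Z_0(2\,\cdot)$ and all $\kappa_\Gamma$. Suppose that $Z_0(2u)+5\eps<c(u,0)\le1$. Near $(u,u)$ there is a set of regular points $(w,b)$ of positive measure on which $c(w,0)$, $c(b,0)$, $Z_0(w+b)$, $\kappa_\Gamma(w)$ and $\kappa_\Gamma(b)$ are all within $\eps$ of their values at $w=b=u$. At almost all these points $\sigma>0$, and by \eqref{cnu} both $c(w,0)$ and $\nu(w,b)$ exceed $1-\sigma+3\eps$. Then \eqref{arc} gives $\kappa_\Gamma(w)-\kappa_\Gamma(b)>3\eps$, which is impossible.
\end{proof}

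\subsection*{{\it Scales of rapid concentration}}

We first integrate the inequality $c+\nu\le2$. Let $(w,b)\in\mathcal T$, $w+b<\ell\le L$ and $\ell\notin O_w$. Then
\begin{align}
\int_w^{\ell-w}\big(c(\cdot,b)-1\big)&\le0\quad\text{if }\ell\ge2w,\label{self}\\
\int_w^{\ell-b}\big(c(\cdot,b)-1\big)+\int_b^{\ell-w}\big(\nu(w,\cdot)-1\big)&\le0\quad\text{if }\ell\le2w.\label{cross}
\end{align}
To see this, note that for almost every $\ell'$ with $Z_w(\ell')<1$ we have $c(u,b)+\nu(u,\ell'-u)\le2$ for almost every $u\in(\max\{w,\ell'/2\},\ell'-b)$. Bound $\nu(u,\ell'-u)$ from below by $c(\ell'-u,b)$ in the first case, using \eqref{cnu}, and by $\nu(w,\ell'-u)$ in the second. Then integrate in $u$ and let $\ell'\to\ell$.

Call $(w,b)$ {\it column-good} if $\{u:c(u,b)>1\}$ has positive measure in every interval $(w,w+\eps)$. Call it {\it row-good} if $\{q:\nu(\max\{w,q\},q)>1\}$ has positive measure in every interval $(b,b+\eps)$. The first property persists when $b$ increases, and the second when $w$ increases. By \eqref{cnu}, a column-good point of the diagonal is row-good. A point is {\it good} if it has either property.

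\begin{lemma}\label{path}
Let $(v,q)$ be good, with $v+q<L$. Then there is a point $(w,b)$ on the top with $b\ge q$ and
$$V(w,b)\le V(v,q)+\int_{v+q}^LZ_v.$$
\end{lemma}

\begin{proof}
Write $Z=Z_v$ and $O=O_v$. We move to the right from row-good points and upwards from column-good points, using $\ell=w+b$ as the parameter.

First, any such move increases $V$ by at most $\int(Z+\mathbf 1_O)\,d\ell$. To see this for a move starting at $(w,b)$, let $\mathcal C$ and $\mathcal R$ be the two sets in the definitions above. Suppose that $u\in\mathcal C$ and $y\in\mathcal R$ are density points, with $u>w$, $b<y<u$ and $u+y<L$. Then $u+y\in O$, since \eqref{three} forces $Z(u'+y')=1$ for almost all nearby pairs $(u',y')\in\mathcal C\times\mathcal R$. Together with \eqref{three} and $c\le2$, this gives
$$c(u,b)\le(Z+\mathbf 1_O)(u+y)\quad\text{for almost all $u>w$ and }y\in\mathcal R\cap(b,u).$$
Integrate in $u$ and let $y$ decrease to $b$; this proves the claim for a move to the right. In the same way $\nu(w,y)\le(Z+\mathbf 1_O)(u+y)$ for almost all $y\in(b,w)$ and $u\in\mathcal C$ with $u>w$. Integrating in $y$ and letting $u$ decrease to $w$ proves the claim for a move upwards.

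Second, let $(\ell_1,\ell_2)$ be a component of $O$, and let $(w,b)$ be good with $\ell_1\le w+b<\ell_2$. We show that a good point with $\ell=\ell_2$ can be reached while $V$ increases by at most $\ell_2-w-b$.

If $(w,b)$ is column-good, move up to the largest $b'\le\min\{w,\ell_2-w\}$ for which $\int_b^{b'}(\nu(w,\cdot)-1)\le0$. Either we have arrived, or $(w,b')$ is row-good. So we may assume that $(w,b)$ is row-good. Move right to the largest $w'\le\ell_2-b$ for which $\int_w^{w'}(c(\cdot,b)-1)\le0$. If we have not arrived, then
$$\int_{w'}^u\big(c(\cdot,b)-1\big)>0\quad\text{for }w'<u\le\ell_2-b.$$
In particular $(w',b)$ is column-good. Since $\ell_2\notin O\supset O_{w'}$, inequality \eqref{self} excludes $\ell_2>2w'$. Then \eqref{cross} gives $\int_b^{\ell_2-w'}(\nu(w',\cdot)-1)<0$, and we finish by moving up.

Now choose finitely many components which cover $O$ up to measure $\eps$. Cross them by the second procedure. Elsewhere use the first, turning right whenever the diagonal is reached. We arrive at the top, and $V$ has increased by at most $\int Z+\eps$. Since $V$ is continuous on the top, the lemma follows.
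\end{proof}

\subsection*{{\it Use of the bound on $g$}}

\begin{lemma}\label{top}
Let $h\le w\le L$ and $\zeta=L-w-S+s(w,0)$. Then $\zeta\ge0$, and
\begin{align}
\psi+2L&\le V(w,L-w),\label{top1}\\
\psi+2L&\le V(w,0)+\min\big\{2\zeta,\ \tfrac12(L-w)+\tfrac34\zeta\big\}.\label{top2}
\end{align}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{time}. Put $b=L-w$. Each value of $T(w,b)$ is compatible with $\gx R^{N(h,h)-N(w,b)}$ values of $T(h,h)$, and each of these determines it. Use \eqref{amp}, and sum \eqref{planch} over the squares contained in a cap of side $R^{-b}$. Since $s(w,b)=s(h,h)$, we find that the number of values of $T(w,b)$ with a given cap and time interval is $\lx R^m$, where
$$m=V(w,b)-\psi-2L.$$
Thus $m\ge0$. This is \eqref{top1}, and it is also \eqref{top2} for $w=L$.

By right continuity it suffices to prove \eqref{top2} when $h<w<L$ and $V(\cdot,0)$ is continuous at $w$. Fix a value of $T(L,0)$, rescale it to the unit cube, and let $\delta=R^{-b}$. The compatible values of $T(w,b)$ become $\delta$-tubes. Among them we can choose $\gx R^{N(w,b)-N(L,0)-m}$ with $\delta$-separated directions.

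Take a partition of $[0,b]$ into intervals of length $\eta$. Shade a bounded dilate of each tube by the first cells of the chains which end at that tube. Each shading consists of $R^{k+o(1)}$ cubes of side $\delta$, where $k=\Sigma+N(w,0)-N(w,b)$. By \eqref{chains}, $k\to S-s(w,0)=b-\zeta$ as $\eta\to0$.

The shading is evenly divided among the penultimate cells of the chains, which have relative length $R^{-\eta}$. Their number has exponent
$$\sH\big(I(L-\eta)|T(w,b)\big)\ge\sH\big(I(L-\eta)|T(h,h)\big)>0,$$
by \eqref{ends}. So both parts of Theorem \ref{tubes} apply, with $\eps_1=\eta/b$. The union of the shadings consists of $\lx R^{N(w,0)-N(L,0)}$ cubes. Comparing exponents and letting $\eta\to0$, we obtain
$$\int_0^b\nu(w,\cdot)\le m+\min\big\{2\zeta,\ \tfrac12b+\tfrac34\zeta\big\},$$
which is \eqref{top2}.
\end{proof}

\subsection*{{\it Proof of \eqref{goal}}}

Put $D=-\psi-2S$ and $z=L-S$. Since $L\le1$, it suffices to show that
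\begin{equation}\label{final}
D\ge\tfrac9{16}S,\qquad D\ge\tfrac94S-L.
\end{equation}
Let $a$ be the largest number in $[0,h]$ such that $c(\cdot,0)\le1$ almost everywhere on $[0,a]$, and put $u=V(a,0)$. By \eqref{incr} and Lemma \ref{slow},
\begin{equation}\label{half}
2V(w,0)\le\int_0^{2w}Z_0,\qquad0\le w\le a.
\end{equation}

\smallskip
{\it The case $a=h$.} By \eqref{holes} and \eqref{half} we have $V(h,0)\le z/2$. Apply Lemma \ref{top} with $w=h$. By \eqref{thin}, $0\le\zeta\le L-\frac32S$. The two bounds in \eqref{top2} therefore give
$$D\ge\tfrac32S-\tfrac12L,\qquad D\ge\tfrac12L-\tfrac38S.$$
Their average is the first inequality in \eqref{final}. The second inequality follows from the first of these bounds, because $S\le\frac23L$.

\smallskip
{\it The case $a<h$.} Now $(a,0)$ is column-good, and so $(v,a)$ is row-good for $a\le v<L-a$. By \eqref{time} and \eqref{half}, and because $c(\cdot,0)\le1$ on $[a/2,a]$,
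$$s(a,0)\le a-2V(a/2,0)\le2a-2u.$$
Averaging this with \eqref{thin} gives $s(a,0)\le a-u/2$. Apply Lemma \ref{path} at $(a,0)$, followed by \eqref{top1} and \eqref{time}:
$$\psi+2L\le u+\int_a^LZ_a\le u+s(a,0)+z-a\le z+u/2.$$
Hence
\begin{equation}\label{D1}
D\ge z-u/2.
\end{equation}

Next let $(w,b)$ minimize $V$ among the points of the top with $b\ge a$. Put
$$x=u+V(w,a)-V(a,a),\qquad y=u+V(w,b)-V(w,a).$$
Then $y\ge u$. Lemma \ref{path} at $(a,a)$, with \eqref{half} and \eqref{holes}, gives
\begin{equation}\label{xy}
x+y\le2u+\int_{2a}^LZ_0\le z.
\end{equation}
By \eqref{incr} and \eqref{cnu},
\begin{equation}\label{ba}
V(b,a)-V(a,a)\le\int_a^b\nu(w,\cdot)=y-u.
\end{equation}
The monotonicity in \eqref{incr} now gives $V(w,0)\le x$ and $V(b,0)\le y$. From the first bound in \eqref{top2} and from \eqref{thin} we get
\begin{equation}\label{D2}
D\ge2w-3V(w,0)\ge2w-3x.
\end{equation}

We need two lower bounds for $w$. Apply \eqref{self} at the point $(b,a)$ with $\ell=L$; it gives $V(w,a)-V(b,a)\le w-b$. Adding \eqref{ba}, we find $x-y\le w-b$, that is,
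\begin{equation}\label{w1}
2w\ge L+x-y.
\end{equation}
Lemma \ref{path} at $(b,a)$, the minimality of $V(w,b)$, and \eqref{ba} give
$$\int_b^LZ_b\ge V(w,b)-V(b,a)\ge x-u.$$
By \eqref{time} and \eqref{thin}, $S\le V(b,0)+w-\int_b^LZ_b$. Therefore
\begin{equation}\label{w2}
w\ge S+x-y-u.
\end{equation}

Insert \eqref{w1} into \eqref{D2}, and use \eqref{xy} and $y\ge u$:
\begin{equation}\label{D3}
D\ge L-2x-y\ge L-2z+u.
\end{equation}
Insert instead the sum of \eqref{w2} and half of \eqref{w1}:
\begin{equation}\label{D4}
D\ge\tfrac12L+S-u-\tfrac32(x+y)\ge\tfrac12L+S-u-\tfrac32z.
\end{equation}
The average of \eqref{D3} and \eqref{D4} is $D\ge\frac94S-L$. Twice \eqref{D1} plus \eqref{D3} is $3D\ge L$. Adding these two inequalities gives $4D\ge\frac94S$. This proves \eqref{final}, and with it Theorem \ref{ext}. \qed

\begin{thebibliography}{99}

\bibitem{bo} J. Bourgain, {\it A note on the Schr\"odinger maximal function}, J. Anal. Math. 130 (2016), 393--396.

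\bibitem{ca} L. Carleson, {\it Some analytic problems related to statistical mechanics}, Lecture Notes in Math. 779, Springer, 1980, 5--45.

\bibitem{dgl} X. Du, L. Guth and X. Li, {\it A sharp Schr\"odinger maximal estimate in $\R^2$}, Ann. of Math. 186 (2017), 607--640.

\bibitem{dz} X. Du and R. Zhang, {\it Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. 189 (2019), 837--861.

\bibitem{fest} C. Fefferman and E. M. Stein, {\it $H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{lrs} S. Lee, K. M. Rogers and A. Seeger, {\it On space-time estimates for the Schr\"odinger operator}, J. Math. Pures Appl. 99 (2013), 62--85.

\bibitem{lin} Z. Lin, {\it Reversed mixed-norm space-time estimates for the Schr\"odinger evolution}, arXiv:2612.04030.

\bibitem{luro} R. Luc\`a and K. M. Rogers, {\it Coherence on fractals versus pointwise convergence for the Schr\"odinger equation}, Comm. Math. Phys. 351 (2017), 341--359.

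\bibitem{mi} A. Miyachi, {\it On some singular Fourier multipliers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 267--315.

\bibitem{oai1} OpenAI, {\it The Kakeya maximal conjecture in three dimensions}, preprint, 2026, github.com/openai/math.

\bibitem{oai2} OpenAI, {\it Diagonal Fourier extension for positively curved surfaces in three dimensions}, preprint, 2026, github.com/openai/math.

\bibitem{osw} T. Orponen, P. Shmerkin and H. Wang, {\it Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem}, arXiv:2209.00348.

\bibitem{pst} Y. Pan, W. Sun and J. Tan, {\it Pointwise convergence of Schr\"odinger operators in Bessel potential spaces}, arXiv:2605.25833.

\bibitem{rw} K. Ren and H. Wang, {\it Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{rose} K. M. Rogers and A. Seeger, {\it Endpoint maximal and smoothing estimates for Schr\"odinger equations}, J. Reine Angew. Math. 640 (2010), 47--66.

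\bibitem{tao} T. Tao, {\it The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. 96 (1999), 363--375.

\bibitem{ww} H. Wang and S. Wu, {\it Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem{wz} H. Wang and J. Zahl, {\it Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions}, arXiv:2502.17655.

\bibitem{wu} S. Wu, {\it Weighted $L^2$ estimates with applications to $L^p$ problems}, preprint, 2025.

\bibitem{zz} Y. Zhao and Y. Zhao, {\it Sharp Fourier decay of fractal measures on the paraboloid in $\R^3$}, arXiv:2612.20943.

\bibitem{zy} A. Zygmund, {\it On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
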